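\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Quaternary codes with the Kerdock parameters]
{The Structure of Nonlinear Quaternary Codes\\ with the Kerdock Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 94B60; Secondary 05B20, 11H71, 51E23}

\begin{abstract}
Quaternary codes of length $n=2^m$ with the size and correlation of the
Kerdock codes are studied with no assumption of linearity or symmetry.
Every such code is shown to be a union of translates of $n$ doubled
Hadamard codes, and its reduction mod~2 is again a Hadamard code. It comes
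from a symplectic spread if and only if the $n$ Hadamard codes satisfy a
rank condition, which holds for example when they all span the same binary
code. In particular, a complete set of mutually unbiased bases
$I,D_1H,\dots,D_nH$, with $D_k$ diagonal and nonzero entries $\pm1,\pm i$,
can be built on no Hadamard matrix $H$ except Sylvester's. Whether the rank
condition is automatic is left open.
\end{abstract}

\maketitle

\section{Introduction}

The Kerdock codes \cite{Ke72} have their simplest description over
$\ZZ_4$, the integers mod~4 \cite{CHKSS93, HKCSS94}. In that form they are
also extremal systems of complex lines, and complete sets of mutually
unbiased bases \cite{CCKS97, WF89}. Each symplectic spread gives such a
code, and there are many inequivalent ones, linear and nonlinear
\cite{CCKS97, KW04}. All of them are built from quadratic forms and the
first-order Reed-Muller code $RM(1,m)$. A basic question is whether this is
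forced by the parameters, or only reflects the way the examples were
found.

In odd characteristic it is not forced, since nonquadratic planar
functions give complete sets of bases \cite{Ka12}. In characteristic 2,
Kantor \cite{Ka26} records that all known examples are quadratic, even
among the codes that are unions of cosets of $2RM(1,m)$. Classifications
that assume no symmetry are available in small cases, such as bases in
dimensions at most 5 \cite{BWB10} and in dimension 7 \cite{YLLD26}, and
binary codes of length 64 \cite{CLL24}.

We will show that much of the familiar structure follows from the
parameters alone, at every length $n=2^m$. The code is always made up of
$n$ binary Hadamard codes $H_1,\dots,H_n$ (Theorem~\ref{th3}). Any two of
its bases are related by a real Hadamard matrix, up to phases, and the
symmetric Pauli matrices have canonical counterparts (Theorem~\ref{th4}).
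The main result, Theorem~\ref{th5}, is that the code comes from a spread
precisely when the $H_k$ satisfy a rank condition. It is enough that they
span the same binary code, of any dimension. If each $H_k$ is assumed to be
$RM(1,m)$, a group is given in advance and the argument is much shorter.
The content of Theorem~\ref{th5} is that the group need not be assumed.

This falls short of a full classification. We have not shown that the rank
condition always holds, and we know of no code that violates it. Nor do we
treat binary codes with the Kerdock parameters that lack a quaternary
structure.

The proofs use the lattice spanned by the code over the Gaussian integers,
localized at $1+i$. Valuations of cross-ratios of bases were used in
dimension 7 in \cite{YLLD26}, and ranks mod $p$ of Gram matrices were
applied to ovoids in \cite{BM95}. The lattice that finally emerges is the
Barnes-Wall lattice \cite{BW59, Fo88}, whose minimal vectors are the
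stabilizer states \cite{KS24}. The new step is Lemma~\ref{l1}, which
produces symmetries of the lattice when none are given.

Our coding terminology is that of \cite{MS77}.

\section{Codes over $\ZZ_4$}

Throughout, $n=2^m\ge2$ and $\one$ is the all-one word. A quaternary code
is an arbitrary subset of $\ZZ_4^n$. Two codes are {\em equivalent} if one
is obtained from the other by permuting coordinates and adding a fixed
word. For $c\in\ZZ_4^n$ write $i^c=(i^{c_1},\dots,i^{c_n})$, and let
$(x,y)=\sum_t x_t\bar y_t$. We call $K\subseteq\ZZ_4^n$ {\em Kerdock-like}
if $|K|=4n^2$, $K+\one=K$, and
\begin{equation}\label{eq1}
|(i^c,i^{c'})|\le\sqrt n\qquad
\text{for all $c,c'\in K$ with $c-c'\notin\ZZ_4\one$.}
\end{equation}

The known examples are as follows \cite{CCKS97}. Let $\Sigma$ be a set of
$n$ symmetric binary $m\times m$ matrices whose differences are nonsingular
mod~2. (This is a symplectic spread in coordinates.) Index the coordinates
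by $x\in\{0,1\}^m$. Then $K(\Sigma)$ consists of the words
\begin{equation}\label{eq2}
x\mapsto xPx^T+2\,b\cdot x+\epsilon \pmod 4,\qquad
P\in\Sigma,\quad b\in\{0,1\}^m,\quad \epsilon\in\ZZ_4 .
\end{equation}

The first theorem is known (see \cite{DGS75, Le82, KR05}). We include the
proof because an identity from it is needed later.

\begin{theo}\label{th1}
A Kerdock-like code is the union of $n$ classes $K_1,\dots,K_n$, each with
$4n$ words and closed under adding $\one$. The vectors $i^c$, $c\in K_k$,
lie on $n$ orthogonal lines, and equality holds in \eqref{eq1} for words
from different classes.
\end{theo}

\begin{proof}
Let $X$ consist of the standard basis and one unit vector on each of the
$n^2$ lines $\CC i^c$. Then $|X|=n(n+1)$, and $\tau=|(x,y)|^2$ is at most
$1/n$ for distinct $x,y\in X$. The polynomials
$$
Q_1(\tau)=\tau-\frac1n,\qquad
Q_2(\tau)=\tau^2-\frac{4\tau}{n+2}+\frac{2}{(n+1)(n+2)}
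$$
have nonnegative sums over $X\times X$, as they do for any finite set of
unit vectors in $\CC^n$ \cite{DGS75}. Sum the identity
$$
\tau\Bigl(\tau-\frac1n\Bigr)
=Q_2(\tau)+\frac{3n-2}{n(n+2)}\,Q_1(\tau)+\frac{n-1}{n^2(n+1)}
$$
over $X\times X$. The left side gives at most $|X|(1-1/n)$, and the right
side at least this much. So $\tau\in\{0,1/n\}$ for $x\ne y$, and the sum of
$Q_1$ is zero. The latter says that $\sum_x xx^*=(n+1)I$. Hence each $x$ is
orthogonal to exactly $n-1$ members of $X$.

The Gram matrix of the traceless Hermitian matrices $xx^*-I/n$ is now $1/n$
times the Laplacian of this orthogonality graph. Its rank is at most
$n^2-1$, so the graph has at least $n+1$ components. Each has at least $n$
vertices. Thus there are exactly $n+1$ components, each an orthonormal
basis, and one of them is the standard basis.
\end{proof}

Call these mutually unbiased bases $X_0,X_1,\dots,X_n$, with $X_0$ the
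standard basis $\{e_t\}$. Give the space of complex symmetric $n\times n$
matrices the trace inner product, and let $\Pi_j$ be the projection onto
the span of the orthonormal set $\{xx^T:x\in X_j\}$. The space has
dimension $n(n+1)/2$. The operator $\sum_j\Pi_j$ has trace $n(n+1)$, and
its square has trace $\sum\tau^2=2n(n+1)$. This is the case of equality in
the Cauchy-Schwarz inequality, so
\begin{equation}\label{eq3}
\Pi_0+\Pi_1+\dots+\Pi_n=2I .
\end{equation}

We now attach a lattice to $K$. Put $\pi=1+i$, and let $\OO$ be the ring of
fractions $a/b$ with $a,b\in\ZZ[i]$ and $\pi\nmid b$. It is a discrete
valuation ring, with $\OO/\pi\OO=\ZZ_2$ and $2=\pi\bar\pi=-i\pi^2$. Define
$$
\la x,y\ra=\pi^{-m}(x,y),\qquad
B_0=\{i^a\pi^me_t\},\qquad B_k=\{i^c:c\in K_k\}\quad(1\le k\le n).
$$
A Gaussian integer of norm $2^m$ is $\pi^m$ times a power of $i$. Therefore
\begin{equation}\label{eq4}
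\la B_j,B_k\ra\subseteq\{\pm1,\pm i\}\quad(j\ne k),\qquad
\la B_j,B_j\ra\subseteq\pi\OO .
\end{equation}
Let $L\subseteq\OO^n$ be the $\OO$-span of $B_0\cup\dots\cup B_n$, and let
$L^*=\{u\in\QQ(i)^n:\la u,L\ra\subseteq\OO\}$.

\begin{theo}\label{th2}
{\rm(a)} Any $n$ vectors taken from $n$ different sets $B_j$ form a basis
of $L$. Moreover $L=L^*$, and $\OO^n/L$ has length $mn/2$.

{\rm(b)} If $x,x'$ belong to the same $B_j$, then $x-x'\in\pi L$.
\end{theo}

\begin{proof}
(a) Let $L_0$ be the span of the $n$ vectors. By \eqref{eq4} their Gram
matrix $G$ is congruent mod $\pi$ to $J-I$, where $J$ is the all-one
matrix. Since $n$ is even, $(J-I)^2\equiv I\pmod 2$. So $G$ is invertible
over $\OO$, and $L_0^*=L_0$. Also $L\subseteq L^*$ by \eqref{eq4}, and hence
$$
L_0\subseteq L\subseteq L^*\subseteq L_0^*=L_0 .
$$
If the $n$ vectors are the rows of $E$, then $EE^*=\pi^mG$. Thus $\det E$
has valuation $mn/2$.

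(b) Choose a basis as in (a) that avoids $B_j$. The inner product of $x-x'$
with each basis vector is a difference of two units, and so lies in
$\pi\OO$. Hence $x-x'\in\pi L^*=\pi L$.
\end{proof}

A {\em Hadamard code} is a set of $2n$ binary words of length $n$, closed
under complementation, in which any two words that are neither equal nor
complementary are at distance $n/2$. It need not be linear. Fix a word
$c_k\in K_k$ for each $k$, and put
$$
x_k=i^{c_k},\qquad a_k=c_k\bmod 2,\qquad
H_k=\{h\in\ZZ_2^n:c_k+2h\in K_k\}.
$$
Inside $\OO^n$ a binary word is regarded as a vector of 0's and 1's.

\begin{theo}\label{th3}
Let $K$ be any Kerdock-like code.

{\rm(a)} The matrix of inner products between any two of the bases $X_j$ is
a multiple of a real Hadamard matrix, after its rows and columns are
multiplied by suitable phases.

{\rm(b)} Each $H_k$ is a Hadamard code, and
$K_k=c_k+2H_k+\{0,\one\}$.

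{\rm(c)} The residue code $K\bmod2=\{a_k,\,a_k+\one:1\le k\le n\}$ is a
Hadamard code, and the differences of its words span a linear code
containing every $H_k$.
\end{theo}

\begin{proof}
Let $x,x'\in B_j$ and $y,y'\in B_k$ with $j\ne k$. By Theorem~\ref{th2}(b),
$\la x-x',y-y'\ra\in2\OO$. This inner product has the form
$i^p-i^q-i^r+i^s$. Since $i^p\equiv1+p\pi\pmod2$, the integer $p-q-r+s$ is
even. In other words
\begin{equation}\label{eq5}
\frac{\la x,y\ra\,\la x',y'\ra}{\la x,y'\ra\,\la x',y\ra}=\pm1 ,
\end{equation}
which is (a). For $j=0$, \eqref{eq5} says that two words of $K_k$ differ by
a word of constant parity. Together with the orthogonality in
Theorem~\ref{th1} this gives (b).

For $s\ne t$, the entry of \eqref{eq3} indexed by $e_se_s^T$ and $e_te_t^T$
gives $\sum_{x\in X}x_s^2\bar x_t^2=0$. By (b) this reads
$\sum_k(-1)^{a_k(s)+a_k(t)}=0$. So the vectors $(-1)^{a_k}$ are the rows of
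a Hadamard matrix.

Finally let $h\in H_k$, and let $v=(x_k-i^{c_k+2h})/\pi$. Then $v\in L$ and
$v\equiv\pi h\pmod2$. Write $v=\sum_{l=1}^n\alpha_lx_l$ with
$\alpha_l\in\OO$. As $x_l\equiv\one+\pi a_l\pmod 2$, we find that
$\sum\alpha_l=\pi\beta$ for some $\beta\in\OO$, and that
$h\equiv\beta\one+\sum\alpha_la_l\pmod\pi$. An even number of the
$\alpha_l$ are units, and (c) follows.
\end{proof}

\begin{theo}\label{th4}
For each pair $j\ne k$ in $\{0,\dots,n\}$ there is a symmetric unitary
matrix $S_{jk}=S_{kj}$ such that $u\mapsto S_{jk}\bar u$ fixes every line
of $X_j$ and of $X_k$. These $n(n+1)/2$ matrices form an orthogonal basis
for the symmetric matrices.
\end{theo}

\begin{proof}
By \eqref{eq5}, the matrix with entries $(xx^T,yy^T)=(x,y)^2$, where
$x\in X_j$ and $y\in X_k$, has rank 1. Its entries have modulus $1/n$, so
its nonzero singular value is 1. Hence $\Pi_j\Pi_k$ is the orthogonal
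projection onto a line. That line is spanned by a matrix
$$
S_{jk}=\sum_{x\in X_j}\gamma_x\,xx^T=\sum_{y\in X_k}\gamma_y\,yy^T,
\qquad|\gamma_x|=|\gamma_y|=1,
$$
which has the first property. From \eqref{eq3} we get
$\Pi_j=\sum_{k\ne j}\Pi_j\Pi_k$. So for fixed $j$ the $n$ matrices $S_{jk}$
are orthogonal. If $j,k,l,r$ are distinct, then
$\Pi_lS_{jk}=\Pi_l\Pi_jS_{jk}=0$, and so $S_{jk}$ is orthogonal to
$S_{lr}$.
\end{proof}

\begin{rem}
For $K(\Sigma)$ the $S_{jk}$ are, up to phases, the symmetric Pauli
matrices, which lie in the extraspecial group of \cite{CCKS97}. In general
we do not know that they generate a finite group modulo scalars.
\end{rem}

\section{Kerdock codes and the Barnes-Wall lattice}

Let $C_k$ be the binary linear code spanned by $H_k$. Neither $C_k$ nor the
span of $\one$ and $a_k+a_l$ depends on the choice of the words $c_k$, and
neither changes when $K$ is translated. Put $U=C_1+\dots+C_n$.

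\begin{theo}\label{th5}
A Kerdock-like code is equivalent to some $K(\Sigma)$ if and only if
\begin{equation}\label{eq6}
U\subseteq C_k+C_l+\{0,\,a_k+a_l\}\qquad\text{for all }k\ne l .
\end{equation}
This holds, in particular, in each of the following cases.

{\rm(a)} The Hadamard codes $H_k$ all span the same linear code.

{\rm(b)} Any two of them together span the same linear code.

{\rm(c)} The residue code $K\bmod2$ is a coset of a linear code.
\end{theo}

The proof needs two lemmas. For a binary word $g$ define the diagonal
matrices
$$
\Gamma_g=\operatorname{diag}(\pi g),\qquad
R_g=\operatorname{diag}\bigl((-1)^g\bigr)=I-\bar\pi\,\Gamma_g .
$$
For $h\in H_k$ the matrix $R_h$ takes $x_k$ to another member of $B_k$, but
it is not known to preserve even the class $B_k$. The first lemma turns
these isolated facts into a statement about all of $L$.

\begin{lem}\label{l1}
If \eqref{eq6} holds, then $\Gamma_gL\subseteq L$ for every $g\in U$.
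\end{lem}

\begin{proof}
Let $e\ge0$ be the least integer such that $\pi^e\Gamma_gL\subseteq L$ for
all $g\in U$. It exists because $U$ is finite and $L$ has full rank.
Suppose $e\ge1$. Then
\begin{equation}\label{eq7}
\pi^{e-1}R_gL\subseteq L\qquad\text{for all }g\in U .
\end{equation}
Fix distinct $k,l\in\{1,\dots,n\}$, and put $f(g)=\la R_gx_k,x_l\ra$.

Let $g\in U$ and $h\in H_k$. By Theorem~\ref{th2}(b) we have
$R_hx_k-x_k=\pi v$ with $v\in L$. So by \eqref{eq7},
$$
f(g+h)-f(g)=\pi\la R_gv,x_l\ra\in\pi^{2-e}\OO .
$$
The same conclusion holds for $h\in H_l$, since then
$f(g+h)-f(g)=\la R_gx_k,\,R_hx_l-x_l\ra$.

By \eqref{eq6}, any $g\in U$ can be written as $g_0+h_1+\dots+h_r$, where
each $h_j\in H_k\cup H_l$ and $g_0$ is $0$ or $a_k+a_l$. Since $g$ and the
$h_j$ lie in $U$, so do $g_0$ and all the partial sums. Therefore
$f(g)\equiv f(g_0)\pmod{\pi^{2-e}\OO}$.

Now $f(0)$ is a unit by \eqref{eq4}. So is $f(a_k+a_l)$, because
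$(-1)^{a_k+a_l}\,i^{c_k-c_l}=i^{c_l-c_k}$ shows that it equals
$\la x_l,x_k\ra$. Any two units are congruent mod $\pi$, and $2-e\le1$.
Thus $f(g)\equiv f(0)\pmod{\pi^{2-e}\OO}$, and
$$
\la\Gamma_gx_k,x_l\ra=\frac{f(0)-f(g)}{\bar\pi}\in\pi^{1-e}\OO .
$$
For $x_0\in B_0$ we also have $\la\Gamma_gx_k,x_0\ra\in\pi\OO$.

By Theorem~\ref{th2}(a), $x_0$ and the $x_l$ with $l\ne k$ form a basis of
$L$. Hence $\pi^{e-1}\Gamma_gx_k\in L^*=L$. This is true for every $k$, and
$x_1,\dots,x_n$ also form a basis of $L$. So
$\pi^{e-1}\Gamma_gL\subseteq L$ for all $g\in U$, contrary to the choice of
$e$.
\end{proof}

For a nonempty set $T$ of coordinates let $M(T)\subseteq\OO^T$ be the
$\OO$-algebra, under componentwise multiplication, generated by $\one$ and
the restrictions of the vectors $\pi g$, $g\in U$. Let $\delta(T)$ be the
length of $\OO^T/M(T)$. The induction below is the one that bounds the
number of edges in a subset of the cube \cite{Ha76}.

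\begin{lem}\label{l2}
If $|T|=N$, then $\delta(T)\le\frac12N\log_2N$. If equality holds, every
$g\in U$ is either constant or balanced on $T$.
\end{lem}

\begin{proof}
For $N=1$ there is nothing to prove. Let $N>1$. The columns of a Hadamard
matrix are orthogonal and $H_1\subseteq U$, so some word of $U$ is not
constant on $T$. Let $g$ be any such word. Let $T_0,T_1$ be the parts of
$T$ on which $g$ is $0,1$, and let $N_0,N_1$ be their sizes. Since
$\one\in U$, we may complement $g$ so that $p=N_1/N\le\frac12$.

Restriction maps $M(T)$ onto $M(T_0)$. Its kernel contains $\pi g\,M(T)$,
which is $\pi M(T_1)$ extended by zeros. By induction,
$$
\delta(T)\le\delta(T_0)+\delta(T_1)+N_1
\le\tfrac12N\log_2N-\tfrac12N\bigl(\eta(p)-2p\bigr),
$$
where $\eta(p)=-p\log_2p-(1-p)\log_2(1-p)$. For $0<p\le\frac12$ we have
$\eta(p)\ge2p$, with equality only at $p=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
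In $K(\Sigma)$ every $H_k$ is $RM(1,m)$, so \eqref{eq6} is necessary. Each
of (a) and (b) clearly implies \eqref{eq6}. In case (c),
Theorem~\ref{th3}(c) places every $H_k$ inside one linear code with $2n$
words, so (a) holds.

Assume \eqref{eq6}, and translate $K$ so that $c_1=0$. Then
$\one=x_1\in L$. By Lemma~\ref{l1}, $L$ contains $M(T)$, where $T$ is the
set of all $n$ coordinates. Theorem~\ref{th2}(a) gives $\delta(T)\ge mn/2$,
and so equality holds in Lemma~\ref{l2}. Thus every nonconstant word of $U$
is balanced. The vectors $(-1)^g$, $g\in U$, are then orthogonal apart from
opposite pairs, so $|U|\le2n$. Hence $H_k=U$ for every $k$.

Choose a basis $\one,\xi_1,\dots,\xi_m$ of $U$. The map
$t\mapsto(\xi_1(t),\dots,\xi_m(t))$ is injective, and so identifies the
coordinates with $\{0,1\}^m$ and $U$ with $RM(1,m)$. Write
$\xi^S=\prod_{j\in S}\xi_j$. The module spanned by the vectors
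$\pi^{|S|}\xi^S$ lies in $L$, and its quotient in $\OO^n$ has length
$\sum_S|S|=mn/2$. Therefore
\begin{equation}\label{eq8}
L=\bigoplus_{S\subseteq\{1,\dots,m\}}\OO\,\pi^{|S|}\xi^S .
\end{equation}
This is the Barnes-Wall lattice, localized at $\pi$. It is a ring, and it
contains $i^{\xi_j}=\one+(i-1)\xi_j$ and
$(-1)^{\xi_j\xi_k}=\one-2\xi_j\xi_k$. So it is preserved by multiplication
by $i^{\pm q}$, for any $q$ of the form
\begin{equation}\label{eq9}
q=\epsilon+\sum_j\lambda_j\xi_j+2\sum_{j<k}\mu_{jk}\xi_j\xi_k .
\end{equation}

Let $c\in K$. We claim that $c$ has the form \eqref{eq9}, as is known for
minimal vectors of this lattice (cf.\ \cite{KS24}). Among the words
\eqref{eq9} choose $q$ as follows. First choose $\epsilon$ and the
$\lambda_j$ so that $c-q$ vanishes at the points of weight at most 1. The
coefficient of $\xi_j\xi_k$ in $i^{c-q}$ is then $i^d-1$, where $d$ is the
value of $c-q$ at the corresponding point of weight 2. By \eqref{eq8} this
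coefficient is divisible by 2, so $d$ is even. We may therefore choose the
$\mu_{jk}$ so that $c-q$ vanishes at all points of weight at most 2.
Suppose $c\ne q$, and let $S$ be the support of a point of least weight at
which they differ. The coefficient of $\xi^S$ in $i^{c-q}$ is $i^d-1$ with
$d\not\equiv0\pmod4$, and has valuation at most 2. Since $|S|\ge3$, this
contradicts \eqref{eq8}. The claim follows.

Thus $K_k$ is the set of words \eqref{eq2} for a single symmetric binary
matrix $P=P_k$. Suppose $(P_k-P_l)u^T\equiv0\pmod2$ with $k\ne l$ and
$u\ne0$. The function $w(x)=x(P_k-P_l)x^T\bmod4$ then satisfies
$w(x+u)=w(x)+w(u)$, where $x+u$ is taken mod~2. Choose $b$ with
$i^{w(u)}(-1)^{b\cdot u}\ne1$. The substitution $x\mapsto x+u$ shows that
$\sum_xi^{w(x)}(-1)^{b\cdot x}=0$. This contradicts Theorem~\ref{th1}. So
the differences $P_k-P_l$ are nonsingular, and
$K=K(\{P_1,\dots,P_n\})$.
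\end{proof}

\begin{rem}
By \eqref{eq4}, any one of the $n+1$ bases can serve as the standard basis,
and each choice gives a Kerdock-like code. If the system of lines does not
come from a spread, all $n+1$ of these codes must violate \eqref{eq6}, and
none can have a residue code that is a coset of a linear code. Every
Hadamard code of length at most 8 is such a coset, so this cannot happen
for $n\le8$.
\end{rem}

The standard constructions of complete sets of mutually unbiased bases
multiply one Hadamard matrix by $n$ diagonal matrices
\cite{WF89, Ka12, Ka26}, and take that matrix to be a character table. With
quaternary entries there is no other choice.

\begin{theo}\label{th6}
Let $H$ be a complex Hadamard matrix of order $n=2^m$, and let
$D_1,\dots,D_n$ be diagonal unitary matrices. Assume that all nonzero
entries of these matrices are powers of $i$. If the columns of
$$
I,\quad n^{-1/2}D_1H,\quad\dots,\quad n^{-1/2}D_nH
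$$
form $n+1$ mutually unbiased bases, then $H$ is Sylvester's matrix
$((-1)^{x\cdot b})$, up to permutations and phases of its rows and columns.
Moreover, a monomial unitary matrix carries the lines of these bases to
those given by some $K(\Sigma)$.
\end{theo}

\begin{proof}
The words $c$ for which $i^c$ is proportional to a column of some $D_kH$
form a Kerdock-like code. Take $i^{c_k}$ to be the first column of $D_kH$.
Then $H_k$ does not depend on $k$, and Theorem~\ref{th5}(a) applies. Its
proof shows that this common Hadamard code is $RM(1,m)$.
\end{proof}

Finally we return to binary codes. The Gray map
$\phi:\ZZ_4^n\to\ZZ_2^{2n}$ of \cite{CHKSS93} sends $0,1,2,3$ to
$00,01,11,10$ in each coordinate. If $\phi(c)=(u,v)$, then $c\bmod2=u+v$
and $\phi(c+\one)=(v,u+\one)$.

\begin{theo}\label{th7}
Let $m$ be odd. Let $C$ be a binary code of length $2^{m+1}$, with
$2^{2m+2}$ words and minimal distance at least $2^m-2^{(m-1)/2}$, that is
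invariant under $(u,v)\mapsto(v,u+\one)$. Then the words $u+v$, for
$(u,v)\in C$, form a Hadamard code. That code is a coset of a linear code
if and only if $\phi^{-1}(C)$ is equivalent to some $K(\Sigma)$.
\end{theo}

\begin{proof}
Put $K=\phi^{-1}(C)$, so that $K+\one=K$. The Hamming distance between
$\phi(c)$ and $\phi(c')$ is $n-\operatorname{Re}(i^c,i^{c'})$. Let
$c,c'\in K$ with $c-c'\notin\ZZ_4\one$. Adding the four multiples of $\one$
to $c$ shows that the real and imaginary parts of $(i^c,i^{c'})$ are both
at most $\sqrt{n/2}$ in absolute value. So $K$ is Kerdock-like. Now apply
Theorems~\ref{th3}(c) and~\ref{th5}(c). For the converse, the residue code
of $K(\Sigma)$ lies in $RM(1,m)$ and has $2n$ words, so it equals
$RM(1,m)$.
\end{proof}

\end{document}
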